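\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\M}{\mathbf{M}}
\DeclareMathOperator{\bs}{bs}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\id}{id}

\title{The number of variables of low degree Boolean functions on Grassmann graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We adapt the restriction-reducing measures of Wellens to bound the number of points and hyperplanes on which a Boolean function of degree $d$ on the Grassmann graph $J_q(n,k)$ can depend. For fixed $q$, large $n$ and $2d\le k\le n-2d$, the maximum is $n^{d^{\Theta(1)}}$, out of exponentially many available variables. This answers a question raised by De Beule, D'haeseleer, Ihringer and Mannaert, up to the power of $d$ in the exponent. We also bound the block sensitivity of such functions by a polynomial in $d$, and their certificate complexity by a polynomial in $d$ times $\log n$.
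\end{abstract}

\section{Introduction}

How many variables does it take to write down a Boolean function of low degree? On the hypercube, Nisan and Szegedy \cite{NS} showed that a function of degree $d$ has at most $d2^{d-1}$ relevant variables. Chiarelli, Hatami and Saks \cite{CHS} reduced this to $O(2^d)$, and Wellens \cite{W} developed their argument into a general method. On $k$-subsets of an $n$-set the number of variables is again bounded in terms of $d$, as long as $2d\le k\le n-2d$ \cite{FIslice,Fil}.

The same question can be asked for the Grassmann graph $J_q(n,k)$, whose vertices are the $k$-dimensional subspaces $K$ of $V=\F_q^n$. Here the variables are
\begin{equation}\label{variables}
x_u(K)=\one[u\subseteq K]\qquad\text{and}\qquad x_H(K)=\one[K\subseteq H],
\end{equation}
one for each point (one-dimensional subspace) $u$ and each hyperplane $H$. Boolean functions of degree one are known as Cameron--Liebler sets \cite{CL}. Ihringer \cite{Ihr} proved that they depend on at most one point and one hyperplane when $2\le k\le n-2$ and $n$ is large. De Beule, D'haeseleer, Ihringer and Mannaert \cite[Section 1.2]{DDIM} suggested that in every degree a Boolean function should depend on very few variables, once $k$ and $n-k$ are large enough. They also noted that $k<2d$ has to be excluded.

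In this paper we show that ``very few'' means polynomially many in $n$, with an exponent that is polynomial in $d$. For $f$ of degree at most $d$, let $\nu(f)$ be the least number of variables (\ref{variables}) needed to write $f$ as a real polynomial of degree at most $d$. Let $\nu_d(n,k)$ be the maximum of $\nu(f)$ over all Boolean $f$ of degree at most $d$ on $J_q(n,k)$.

\begin{theorem}\label{main}
Let $q=p^h$ with $p$ prime, let $\kappa=h(p-1)$, and let $d\ge1$. There are constants $c,C>0$, depending only on $q$ and $d$, such that the following holds for all sufficiently large $n$. If $2d\le k\le n-2d$, then
\begin{equation}\label{main_ineq}
c\cdot n^{\kappa\lfloor d^2/4\rfloor}\;\le\;\nu_d(n,k)\;\le\;C\cdot n^{64\kappa d^7(\log_2q)^2}.
\end{equation}
If instead $d\le\min(k,n-k)<2d$, then $\nu_d(n,k)\ge q^{cn}$.
\end{theorem}

The general upper bound on the number of variables in \cite{DDIM} is exponential in $n$. A bound independent of $n$ is ruled out by a recent example of Filmus, Li and Minzer \cite{FLM}, which has degree $2$ and is a sum of $n$ mutually exclusive terms $x_ux_H$. Our lower bound elaborates on their example. The closest work to ours is the very recent paper of Filmus and Ihringer \cite{FI26}, who prove a Nisan--Szegedy-type theorem describing the structure of Boolean degree $d$ functions on $J_q(n,k)$, with detailed consequences for degree $2$ and for small density. We also need a structural statement, Theorem \ref{extension}. We prove it in the form we use and claim no priority for it.\footnote{We have not seen the full text of \cite{FI26}, and so cannot describe the overlap precisely.} Our contribution is the quantitative bound (\ref{main_ineq}) and the estimates that go with it.

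Theorem \ref{extension} extends $f$ to a Boolean polynomial on the poset of flags of $V$. On this poset there is a natural notion of block sensitivity, defined in Section \ref{sec_prelim}, and the exponent in the upper bound comes from the following estimate.

\begin{theorem}\label{bs_thm}
Every Boolean flag polynomial $P$ of degree at most $d$ satisfies
\[
\bs(P)\le 4\lceil 3d^2\log_2q\rceil^2 .
\]
\end{theorem}

Theorem \ref{bs_thm} also leads to short certificates: every $K$ lies in an interval $A\subseteq K\subseteq B$ on which $f$ is constant, with $\dim A+\codim B=O_q(d^7\log n)$ for large $n$ (Theorem \ref{cert}).

The proofs rest on two ideas from \cite{W}. The first is to give each object being counted a local measure that drops under a suitable restriction, and to follow a potential built from these measures while block sensitivity decreases. The second is to symmetrize with independent biased coins, which gives a univariate polynomial bounded on a whole interval. Both have to be modified. On the Grassmann graph, monomials can exclude one another, so no small set of variables meets them all. We hit them instead with a maximal family of mutually exclusive monomials, whose size we control by linear algebra. Also, the symmetrized polynomial need not have low degree, because one point can involve many blocks. We therefore truncate it, and here the bound on a whole interval is essential.

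\medskip
\noindent\textbf{Organization:} Section \ref{sec_prelim} introduces flag polynomials. In Section \ref{sec_variables} we outline the counting argument, define our restriction-reducing measure, and prove Theorem \ref{main}. Section \ref{sec_bs} contains the proof of Theorem \ref{bs_thm} and the bound on certificates, and Section \ref{sec_open} lists open problems. Theorem \ref{extension} is proved in the Appendix.

\section{Preliminaries}\label{sec_prelim}

A Boolean function takes values in $\{0,1\}$. The \textbf{degree} of a function on $J_q(n,k)$ is its least degree as a real polynomial in the point variables $x_u$. The number of points of $K\cap H$ takes one of two values, according to whether $K\subseteq H$. Hence $x_H$ has degree at most one, and allowing hyperplane variables does not change the degree. In particular, degree is preserved by the duality $K\mapsto K^\perp\subseteq V^*$ between $J_q(n,k)$ and $J_q(n,n-k)$. Throughout we write
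\[
L:=q^{3d^2},\qquad b:=4\lceil\log_2L\rceil^2\le 64d^4(\log_2q)^2 .
\]

\subsection{Flags and block sensitivity}

A \textbf{flag} is a subspace $S=S^+\oplus S^-$ of $V\oplus V^*$, where $S^+\subseteq V$, $S^-\subseteq V^*$, and $\xi(v)=0$ for all $v\in S^+$ and $\xi\in S^-$. Equivalently, $S=[A,B]:=A\oplus B^\perp$ for subspaces $A\subseteq B\subseteq V$. We write $|S|=\dim S=\dim A+\codim B$. An intersection of flags is a flag. Two flags are \textbf{compatible} if their sum is a flag.

For flags $S,T$ put $x_S(T)=\one[S\subseteq T]$. By M\"obius inversion, every real function $P$ on flags has a unique expansion
\[
P=\sum_S a_Sx_S ,
\]
and we call $P$ a \textbf{flag polynomial}. Its \textbf{monomials} are the flags $S$ with $a_S\neq0$, and its degree is the largest $|S|$ among them. If $P$ is Boolean, then the $a_S$ are integers. The product $x_Sx_T$ is $x_{S+T}$ if $S$ and $T$ are compatible, and is zero otherwise.

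We abbreviate $P([X,Z])$ to $P(X,Z)$, and say that $P$ \textbf{represents} $f$ if $f(K)=P(K,K)$ for all $K\in J_q(n,k)$. The monomial $x_{[A,B]}$ represents $\one[A\subseteq K\subseteq B]$, which is a product of $\dim A+\codim B$ variables.

For flags $C\subseteq X$, we call $X$ a \textbf{block at $C$} if $P(X)\ne P(C)$. The \textbf{block sensitivity} $\bs(P)$ is the largest $t$ for which some flag $C$ has blocks $X_1,\dots,X_t$ such that $\sum_iX_i$ is a flag and the subspaces $X_i/C$ are linearly independent.

\subsection{Low degree flag polynomials}

Our first lemma shows in particular that no flag contains more than $L$ monomials.

\begin{lem}\label{local}
If $P$ is Boolean of degree at most $d$, then $\sum_{S\subseteq T}|a_S|\le L$ for every flag $T$.
\end{lem}

\begin{proof}
For linear maps $\alpha:T^+\to\F_q^d$ and $\beta:T^-\to\F_q^d$, let $g(\alpha,\beta)=P(\ker\alpha\oplus\ker\beta)$. Fix a nontrivial additive character $\chi$ of $\F_q$. The characters of the group of pairs $(\alpha,\beta)$ are
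\[
\chi_w(\alpha,\beta)=\chi\Big(\sum_{j=1}^d\alpha_j(v_j)+\beta_j(\xi_j)\Big),\qquad w=(v,\xi)\in(T^+)^d\times(T^-)^d .
\]
Let $\langle w\rangle$ be the flag spanned by the entries of $w$. For $S\subseteq T$, the indicator of $S\subseteq\ker\alpha\oplus\ker\beta$ equals $q^{-d|S|}\sum_{\langle w\rangle\subseteq S}\chi_w$. So the Fourier coefficients of $g$ are $\hat g(w)=\gamma(\langle w\rangle)$, where
\[
\gamma(R):=\sum_{R\subseteq S\subseteq T}a_Sq^{-d|S|}.
\]
Each $\gamma(R)$ is an integer multiple of $q^{-d^2}$. It vanishes if $|R|>d$, and every $R\subseteq T$ with $|R|\le d$ has the form $\langle w\rangle$. Parseval's identity therefore gives
\[
\sum_R|\gamma(R)|\le q^{d^2}\sum_w\hat g(w)^2\le q^{d^2}.
\]
By M\"obius inversion, $a_S=q^{d|S|}\sum_{S\subseteq R\subseteq T}\mu(S,R)\gamma(R)$. The flags inside $R$ form a product of two subspace lattices. For the lattice of subspaces of $\F_q^r$, the absolute values of $\mu(\cdot,\F_q^r)$ sum to $\prod_{i=0}^{r-1}(1+q^i)$, by the $q$-binomial theorem. Hence $\sum_{S\subseteq R}|\mu(S,R)|\le q^{d^2}$ when $|R|\le d$, and $\sum_{S\subseteq T}|a_S|\le q^{3d^2}$.
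\end{proof}

\begin{lem}\label{interpolation}
Let $Q\ne0$ be a flag polynomial of degree at most $t$, and let $A$ be minimal under inclusion such that $Q$ has a monomial $[A,B]$. Then $Q(A,Z)\ne0$ for some $Z\supseteq A$ with $\dim Z\le t$. Consequently, every function on the flags $[X,Z]$ with $\dim Z\le t$ extends uniquely to a flag polynomial of degree at most $t$.
\end{lem}

\begin{proof}
By minimality, $Q(A,Z)=\sum_Ba_{[A,B]}\one[Z\subseteq B]$, which is a nonzero function of $Z$. Replacing $V$ by $V/A$ and $t$ by $t-\dim A$, we may assume $A=0$. If $\codim B\le t$, then $\Pr_{v\in Z}[v\in B]$ lies in $\{1,q^{-1},\dots,q^{-t}\}$, so $\one[Z\subseteq B]$ is a polynomial of degree at most $t$ in this probability. Thus $Q(0,Z)=\E_{v\in Z^t}[\gamma(v)]$ for some function $\gamma$ on $V^t$. Grouping tuples by their span,
\[
q^{t\dim Z}\,Q(0,Z)=\sum_{Z'\subseteq Z}\Gamma(Z')
\]
for a function $\Gamma$ that vanishes when $\dim Z'>t$. If $Q(0,Z)=0$ whenever $\dim Z\le t$, then $\Gamma=0$ by induction on dimension. Then $Q(0,\cdot)=0$, a contradiction.

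This proves uniqueness in the last statement. Existence follows by counting dimensions: for each $A$, there are as many $B\supseteq A$ with $\codim B\le t-\dim A$ as there are $Z\supseteq A$ with $\dim Z\le t$.
\end{proof}

Finally, we state the structural result mentioned in the introduction.

\begin{theorem}\label{extension}
There is $n_0=n_0(q,d)$ such that if $n\ge n_0$ and $2d\le k\le n-2d$, then every Boolean function of degree at most $d$ on $J_q(n,k)$ is represented by a Boolean flag polynomial of degree at most $d$.
\end{theorem}

Its proof is Ramsey-theoretic and of a different nature from our other arguments, so we give it in the Appendix. It uses Proposition \ref{count} and Lemma \ref{sparse} below, neither of which depends on it.

\section{Bounds on the number of variables}\label{sec_variables}

\subsection{Overview}

In view of Theorem \ref{extension}, our task is to count the monomials of a Boolean flag polynomial. Until the end of Section \ref{sec_upper}, we fix such a polynomial $P$ of degree at most $d$.

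A flag $T$ plays the role of a restriction. We call a monomial \textbf{live} at $T$ if it is compatible with $T$, and \textbf{free} at $T$ if it is live and not contained in $T$. To each live monomial $S$ we attach an integer $m_S(T)$ between $0$ and $db$. For a base $\Lambda$ that is polynomial in $n$, we then consider the potential
\begin{equation}\label{potential}
\M(T):=\sum_{S\text{ live at }T}\Lambda^{-m_S(T)} .
\end{equation}
Enlarging $T$ kills some monomials and lowers the measure of others. We find a set $\mathcal H$ of free monomials for which the second effect compensates for the first:
\begin{equation}\label{subharmonic}
\M(T)\le\E_{R\in\mathcal H}[\M(T+R)].
\end{equation}
So we can enlarge $T$ until no monomial is free, without decreasing $\M$. At that point Lemma \ref{local} bounds $\M$.

The measure is what keeps the exponent polynomial in $d$. Applying Ramsey's theorem directly to the compatibility graph gives an exponent proportional to the number of monomials inside one flag, and this can be $q^{\Omega(d^2)}$. For example, $\one[T^+\cap D=0]$ with $\dim D=d$ has a monomial for every subspace of $D$.

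\subsection{A restriction-reducing measure}

For flags $C\subseteq T$, let $\bs(C,T)$ be the largest $t$ for which there are blocks $X_1,\dots,X_t$ at $C$ such that $T+\sum_iX_i$ is a flag and $T/C,X_1/C,\dots,X_t/C$ are linearly independent. By Theorem \ref{bs_thm}, which is proved in Section \ref{sec_bs} from Lemma \ref{local} alone, we have $\bs(C,T)\le b$.

Let $S$ be free at $T$. An \textbf{anchor} of $S$ at $T$ is a flag $C$ such that $S$ contains a block $X$ at $C$ with $X\cap T=C$. Anchors exist. Otherwise $P(X)=P(X\cap T)$ for all flags $X\subseteq S$, so every monomial inside $S$ would lie inside $T$, which fails for $S$ itself. Note that the set of anchors of $S$ depends on $T$ only through $S\cap T$, and that $\bs(C,T)\ge1$ for every anchor $C$.

\begin{defn}\label{measure}
For a monomial $S$ that is free at $T$, let
\[
m_S(T):=b\cdot\big(|S|-|S\cap T|-1\big)+\min_C\,\bs(C,T),
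\]
where $C$ ranges over the anchors of $S$ at $T$. For $S\subseteq T$, let $m_S(T):=0$.
\end{defn}

In both cases,
\begin{equation}\label{range}
b\cdot(|S|-|S\cap T|-1)<m_S(T)\le b\cdot(|S|-|S\cap T|).
\end{equation}
The next lemma gives the analogues of the two properties that define a restriction-reducing measure in \cite{W}. Part (2) is modeled on the observation of Nisan and Smolensky (see \cite{BdW}) that fixing a maximal monomial lowers block sensitivity.

\begin{lem}\label{reducing}
Let $T\subseteq T'$ be flags, and let $S$ be live at $T'$.
\begin{itemize}
\item[(1)] $m_S(T')\le m_S(T)$.
\item[(2)] Suppose $S$ is free at $T$, and $C$ attains the minimum in Definition \ref{measure}. If $T'$ contains a monomial $R$ that is free at $T$ with anchor $C$, then $m_S(T')\le m_S(T)-1$.
\end{itemize}
\end{lem}

\begin{proof}
We may assume $S$ is free at $T$. If $S\cap T'\neq S\cap T$, both claims follow from (\ref{range}). Otherwise $S$ has the same anchors at $T$ and at $T'$, and (1) follows from $\bs(C,T')\le\bs(C,T)$.

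For (2), let $X\subseteq R$ be a block at $C$ with $X\cap T=C$. The subspaces $T/C$ and $X/C$ are independent, and both lie in $T'/C$. So $X$ can be added to any family of blocks witnessing $\bs(C,T')$, and the result is a family allowed in the definition of $\bs(C,T)$. Hence $\bs(C,T')\le\bs(C,T)-1$.
\end{proof}

\subsection{The upper bound}\label{sec_upper}

The dependence on $n$ enters only through the following lemma. It is a standard use of the polynomial method, in the spirit of the bound of Blokhuis and Moorhouse \cite{BM} for partial ovoids.

\begin{lem}\label{exclusive}
A family of pairwise incompatible flags of dimension at most $d$ has at most $r:=(2dhn+1)^{\kappa d^2}$ members.
\end{lem}

\begin{proof}
Describe each flag $R$ of the family by $d$ vectors spanning $R^+$ and $d$ functionals spanning $R^-$. This description has $2dhn$ coordinates over $\F_p$. For fixed $S$, compatibility of $R$ with $S$ amounts to $d|S|\le d^2$ linear equations over $\F_q$, and hence to at most $hd^2$ linear equations $\lambda=0$ over $\F_p$. The product of the corresponding factors $1-\lambda^{p-1}$ has degree at most $\kappa d^2$. It equals $1$ at $S$ and $0$ at every other member of the family. These polynomials are therefore linearly independent, and they lie in a space of dimension at most $r$.
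\end{proof}

We take $\Lambda:=q^{d^2L}\,r$ in (\ref{potential}).

\begin{lem}\label{hitting}
Suppose $|T|\le dL$ and some monomial is free at $T$. Then (\ref{subharmonic}) holds for a uniformly random member $R$ of some nonempty set $\mathcal H$ of free monomials.
\end{lem}

\begin{proof}
For each free monomial choose an anchor attaining the minimum in Definition \ref{measure}, and sort the free monomials into classes by this anchor. An anchor is a subspace of $T$ spanned by $d$ vectors, so there are at most $q^{d^2L}$ classes. In each class take a maximal pairwise incompatible subfamily, and let $\mathcal H$ be the union of these subfamilies. By Lemma \ref{exclusive}, $|\mathcal H|\le\Lambda$.

Monomials inside $T$ contribute $1$ to both sides of (\ref{subharmonic}). Now let $S$ be free. By maximality, $S$ is compatible with some $R\in\mathcal H$ from its own class, possibly $S$ itself. Then $S$ is live at $T+R$, and by Lemma \ref{reducing} its weight there is at least $\Lambda$ times its weight at $T$. This $R$ is chosen with probability at least $1/\Lambda$, so $S$ contributes at least as much to the right side as to the left.
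\end{proof}

\begin{prop}\label{count}
A Boolean flag polynomial of degree at most $d$ has at most $L\Lambda^{db}=O_{q,d}\big(n^{\kappa d^3b}\big)$ monomials.
\end{prop}

\begin{proof}
Let $N$ be the number of monomials. All of them are live at $T=0$, so $\M(0)\ge N\Lambda^{-db}$ by (\ref{range}). Starting from $T=0$, and as long as some monomial is free, use Lemma \ref{hitting} to replace $T$ by a larger flag $T+R$ with $\M(T+R)\ge\M(T)$. At every stage $T$ is a sum of monomials, so Lemma \ref{local} guarantees $|T|\le dL$. The process ends at a flag $T$ containing all its live monomials, and there $\M(T)\le L$ by Lemma \ref{local} again.
\end{proof}

Each monomial uses at most $d$ variables, and $d^3b\le64d^7(\log_2q)^2$. So Theorem \ref{extension} and Proposition \ref{count} give the upper bound in (\ref{main_ineq}). They also show that all but a bounded number of the variables matter only rarely.

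\begin{coro}
Under the hypotheses of Theorem \ref{extension}, $f$ agrees with a function of at most $2dq^{3d^2}$ variables on all but an $O_{q,d}(n^{\kappa d^3b}q^{-n})$ fraction of $J_q(n,k)$.
\end{coro}

\begin{proof}
Keep only the monomials inside $V\oplus0$ or $0\oplus V^*$. By Lemma \ref{local} there are at most $2L$ of them. Any other monomial requires $u\subseteq K\subseteq H$ for some point $u$ and hyperplane $H$. For a random $K$ this has probability at most $q^{-k}q^{k-n+1}$, and a union bound finishes the proof.
\end{proof}

\subsection{The lower bounds}

A function on $J_q(n,k)$ is represented by many flag polynomials. The next lemma shows that at most one of them has low degree and few monomials.

\begin{lem}\label{sparse}
Let $d\le k\le n-d$. If a nonzero flag polynomial $Q$ of degree at most $d$ has $M$ monomials and represents the zero function on $J_q(n,k)$, then $M^{d+3}\ge q^{n-d(d+1)}$.
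\end{lem}

\begin{proof}
By duality we may assume $k\le n/2$. Given $A\subseteq B$ with $a=\dim A\le d$, let
\[
K=A+\langle v_1,\dots,v_{k-a}\rangle
\]
with the $v_j$ independent and uniform in $B$. Every vector $w+\sum_j\lambda_jv_j$ with $w\in A$ and $\lambda\ne0$ is uniform in $B$. Hence the event $\dim K<k$ has probability at most $q^{k-\dim B}$, and so does the event $A'\subseteq K$, for any fixed $A'\not\subseteq A$.

First take $[A,B]$ to be a monomial that is minimal under inclusion. Any other monomial $[A',B']$ has $A'\not\subseteq A$ or $B\not\subseteq B'$. In the second case $\Pr[K\subseteq B']\le q^{d-k}$. Also $q^{k-\dim B}\le q^{d-k}$. Since $Q$ represents zero, either $\dim K<k$ or some other monomial lies in $[K,K]$. A union bound gives
\begin{equation}\label{first}
M\ge q^{k-d}.
\end{equation}

Next take $A$ as in Lemma \ref{interpolation}, and sample the $v_j$ from all of $V$. The function $F(v)=Q(A,K)$ on $V^{k-a}$ is nonzero by that lemma. It is a combination of at most $M$ indicators of subspaces of codimension at most $dk$, so it has at most $Mq^{dk}$ nonzero Fourier coefficients. By the uncertainty principle, a nonzero function on a finite abelian group with $s$ nonzero Fourier coefficients is nonzero with probability at least $1/s$. On the other hand, if $\dim K=k$ and $K$ contains no $A'\neq A$ coming from a monomial $[A',B']$, then $F(v)=Q(K,K)=0$. Hence $1/(Mq^{dk})\le Mq^{k-n}$, that is, $M^2\ge q^{n-(d+1)k}$. Multiplying this by the $(d+1)$st power of (\ref{first}) proves the lemma.
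\end{proof}

\begin{proof}[Proof of the lower bound in (\ref{main_ineq})]
The case $d=1$ is trivial, so let $d\ge2$. Put $d_1=\lceil d/2\rceil$, $d_2=\lfloor d/2\rfloor$ and $m=\lfloor n/(2d_1d_2h)\rfloor$. Write $V=V_1\oplus V_2$, where $V_1$ has a basis $e_{ijlt}$ indexed by $[d_1]\times[d_2]\times[h]\times[m]$. Let $e^*_{ijlt}$ be the dual functionals, taken to vanish on $V_2$, and let $\omega_1,\dots,\omega_h$ be a basis of $\F_q$ over $\F_p$.

Let $\mathcal I$ be the set of arrays $I=(I_{ijl})$ of $(p-1)$-element subsets of $[m]$. Then
\[
|\mathcal I|=\binom m{p-1}^{d_1d_2h}=\Theta_{q,d}\big(n^{\kappa\lfloor d^2/4\rfloor}\big).
\]
Since $\dim V_2\ge n/2$, for large $n$ we can choose nonzero, pairwise non-proportional vectors $z_I\in V_2$. Define
\[
v_i^I=\one[i=1]\,z_I+\sum_{j,l}\sum_{t\in I_{ijl}}e_{ijlt},\qquad
\xi_j^I=\sum_{i,l}\omega_l\sum_{t\notin I_{ijl}}e^*_{ijlt}.
\]
Then $\xi_j^J(v_i^I)=\sum_l|I_{ijl}\setminus J_{ijl}|\,\omega_l$, and this vanishes for all $i,j$ exactly when $I=J$. So the $v_i^I$ and $\xi_j^I$ span a flag $S_I$ of dimension at most $d$, and these flags are pairwise incompatible. Thus $P=\sum_Ix_{S_I}$ is Boolean. Let $f$ be the function it represents.

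Suppose $f$ is a polynomial of degree at most $d$ in fewer than $|\mathcal I|$ variables. This gives a flag polynomial $Q$ representing $f$ with at most $|\mathcal I|^d$ monomials. For large $n$, Lemma \ref{sparse} forces $Q=P$. Then each $S_I^+$ is spanned by points among the chosen variables, and one of these points projects to $\langle z_I\rangle$ in $V_2$. This gives $|\mathcal I|$ distinct variables, a contradiction.
\end{proof}

\begin{proof}[Proof of the last statement of Theorem \ref{main}]
By duality assume $d\le k<2d$. We use the partial spreads of \cite{DDIM}. A random $d$-space meets a fixed one nontrivially with probability less than $q^{2d-n}$, so we can greedily choose $q^{n-2d}$ subspaces of dimension $d$ that pairwise meet trivially. No $K$ contains two of them. Summing $\one[D\subseteq K]$ over the members $D$ of a subfamily thus gives $2^{q^{n-2d}}$ different Boolean functions of degree at most $d$.

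A space of real functions of dimension $s$ contains at most $2^s$ Boolean functions. So at most $(2q^n)^\nu\,2^{(\nu+1)^d}$ Boolean functions have $\nu(f)\le\nu$. Comparing the two counts gives $\nu_d(n,k)\ge q^{cn}$.
\end{proof}

\section{A polynomial bound on block sensitivity}\label{sec_bs}

On the hypercube, replacing each block by a single variable does not increase the degree, and this leads to $\bs(f)=O(\deg(f)^2)$ \cite{NS}. For flags the same substitution can increase the degree: the point spanned by $v_1+\dots+v_t$ behaves like the AND of the $t$ independent points $\langle v_i\rangle$. What survives is the bound of Lemma \ref{local} on the coefficients, and we show that block sensitivity is at most quadratic in its logarithm. Knop, Lovett, McGuire and Yuan \cite{KLMY} proved a bound of the same shape on the hypercube, for monotone block sensitivity in terms of sparsity.

\subsection{Proof of Theorem \ref{bs_thm}}

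Let $X_1,\dots,X_t$ be blocks at $C$ as in the definition of $\bs(P)$, and put $X_I=C+\sum_{i\in I}X_i$ for $I\subseteq[t]$. By independence, $X_I\cap X_J=X_{I\cap J}$. So each flag $S\subseteq X_{[t]}$ has a set $I(S)$ such that $S\subseteq X_I$ exactly when $I\supseteq I(S)$.

Following \cite{W}, include each $i$ in $I$ independently with probability $y$, and let
\[
\varphi(y):=\E[P(X_I)]=\sum_{S\subseteq X_{[t]}}a_S\,y^{|I(S)|}.
\]
Then $0\le\varphi\le1$ on $[0,1]$. Since $P$ is Boolean, we also have
\[
\varphi'(0)=\sum_{i=1}^t\big(P(X_i)-P(C)\big)=\pm t .
\]
Let $\ell=\lceil\log_2L\rceil$, and obtain $\varphi_\ell$ from $\varphi$ by deleting the terms of degree greater than $\ell$. By Lemma \ref{local}, on $[0,\frac12]$ we have $|\varphi-\varphi_\ell|\le L2^{-\ell-1}\le\frac12$, and hence $|\varphi_\ell-\frac12|\le1$. Markov's inequality states that a polynomial of degree at most $\ell$, bounded by $1$ in absolute value on an interval of length $\lambda$, has derivative bounded by $2\ell^2/\lambda$ on that interval. Therefore $t=|\varphi_\ell'(0)|\le4\ell^2=b$. \qed

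\subsection{Certificate complexity}

\begin{theorem}\label{cert}
Suppose $f$ is represented by a Boolean flag polynomial $P$ of degree at most $d$ with $N\ge1$ monomials. Then every $K$ lies in an interval $A\subseteq K\subseteq B$ on which $f$ is constant, with
\[
\dim A+\codim B\le d^2b+2\log_qN+2 .
\]
In particular, if $2d\le k\le n-2d$ and $n$ is large in terms of $q$ and $d$, then every Boolean function of degree at most $d$ has such certificates of size $O_q(d^7\log n)$.
\end{theorem}

\begin{proof}
Let $\Phi=[K,K]$ and $\ell=\lfloor\log_qN\rfloor+1$. Let $T_0\subseteq\Phi$ be spanned by $\ell$ random vectors of $K$ and $\ell$ random functionals in $K^\perp$. A monomial not contained in $\Phi$ contains a vector outside $K$ or a functional outside $K^\perp$, so it is live at $T_0$ with probability at most $q^{-\ell}<1/N$. Fix $T_0$ so that no such monomial is live.

For flags $T\subseteq X\subseteq\Phi$ we have $P(X)=\sum_{T\subseteq R\subseteq X}a^T_R$, where $a_R^T=\sum_{S:\,S+T=R}a_S$. Let $e(T)\le d$ be the largest value of $\dim R/T$ with $R\subseteq\Phi$ and $a^T_R\ne0$, or $0$ if there is none. If $e(T)\ge1$, take a maximal family $R_1,\dots,R_t$ of flags attaining this value with the $R_i/T$ independent. Each $R_i$ contains a block at $T$, so $t\le b$. Let $T'=\sum_iR_i$. By maximality, every $R$ attaining $e(T)$ has $R\cap T'\ne T$. Hence $e(T')<e(T)$, and $|T'|\le|T|+db$.

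Starting from $T_0$, at most $d$ such steps lead to a flag $T=[A,B]$ with $e(T)=0$ and $|T|\le2\ell+d^2b$. Let $A\subseteq K'\subseteq B$ and $\Phi'=[K',K']$. Every monomial in $\Phi'$ is live at $T_0$ and so lies in $\Phi$. Thus $P(\Phi')=P(\Phi\cap\Phi')=P(\Phi)$. The last statement follows from Theorem \ref{extension} and Proposition \ref{count}.
\end{proof}

\section{Open problems and further directions}\label{sec_open}

\noindent\textbf{The exponent:} For fixed $q$, Theorem \ref{main} leaves the exponent of $n$ between $\Omega(d^2)$ and $O(d^7)$. Is the lower bound the truth? The exponent in Proposition \ref{count} is $d^3$ times the block sensitivity bound, so improving Theorem \ref{bs_thm} would help but would not close the gap.

\medskip
\noindent\textbf{Small dimensions:} The threshold $n_0$ in Theorem \ref{extension} is a Ramsey number for vector spaces, and we say nothing about smaller $n$. Can the threshold be taken polynomial in $d$ when $q$ is fixed?

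\medskip
\noindent\textbf{Bounded certificates:} Is the factor $\log n$ in Theorem \ref{cert} necessary? We do not know this even for sums of mutually exclusive terms $x_ux_H$.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{theorem}{0}
\setcounter{equation}{0}

We now prove Theorem \ref{extension}. Throughout, $f$ is a Boolean function of degree at most $d$ on the $k$-spaces of $V$. We call it \textbf{extendable} if it is represented by a Boolean flag polynomial of degree at most $d$. Restricting $f$ to the $k$-spaces of a subspace $U$ does not increase its degree. It also preserves extendability, since $x_{[A,B]}$ restricts to $0$ or to $x_{[A,B\cap U]}$ on the flags $[X,Z]$ with $Z\subseteq U$.

\begin{lem}\label{invariant}
Let $k\ge2d$, and let $X,Y\subseteq V$ satisfy $X\cap Y=0$ and $\dim Y\ge k$. If $f(K)$ depends only on $K\cap X$ and $K+Y$, then $f$ is extendable. Moreover, there is a subspace $W$ of codimension at most $dL$ such that, for $K\supseteq X$, the value $f(K)$ depends only on $K+W$.
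\end{lem}

\begin{proof}
Write $V=U\oplus Y$ with $X\subseteq U$, and let $\pi$ be the projection to $U$. The function $f$ is invariant under the group $G$ of automorphisms that act as the identity on $X$ and on $V/Y$.

The $G$-orbit of a subspace $D$ is determined by $\dim D$, $D\cap X$ and $D+Y$. To see this, extend a basis of $D\cap X$ by vectors $u_i$ to a basis of $\pi(D)\cap X$, and then by vectors $z_j$ to a basis of $\pi(D)$. Then
\[
D=(D\cap X)+\langle u_i+y_i,\;z_j+w_j,\;y_l'\rangle
\]
with $y_i,w_j,y'_l\in Y$, where the $y'_l$ are a basis of $D\cap Y$. The $y_i$ and $y'_l$ are jointly independent, and the $z_j$ are independent modulo $X$. So $G$ can move the $y_i,y'_l$ to any other independent vectors of $Y$, while changing the $w_j$ arbitrarily.

Write $f$ as a combination of the functions $\one[D\subseteq K]$ with $\dim D\le d$, and average over $G$. By M\"obius inversion in $D\cap X$ and $D+Y$, we find that $f$ is a combination of the functions
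\[
K\mapsto\#\{D:\ \dim D=j,\ A\subseteq D\subseteq K\cap B\},
\]
where $A\subseteq X$, $B\supseteq A+Y$ and $\dim A\le j\le d$. This count is $\one[A\subseteq K]$ times a Gaussian binomial coefficient, which is a polynomial of degree $j-\dim A$ in
\[
q^{\dim(K\cap B)}=q^{k-\codim B}\Big(1+(q-1)\sum_{H\supseteq B}x_H(K)\Big).
\]
So $f$ is represented by a flag polynomial $P$ of degree at most $d$ whose monomials $[A,B]$ all have $A\subseteq X$ and $B\supseteq Y$. In particular, $P(X',Z)$ depends only on $X'\cap X$ and $Z+Y$.

Let $[X',Z]$ be a flag with $\dim Z\le2d$, and put $A=X'\cap X$ and $a=\dim A$. Since $k\ge2d$, we can write $\pi(Z)=A+\langle z_1,\dots,z_{k-a}\rangle$. For independent $y_j\in Y$, the $k$-space $K=A+\langle z_j+y_j\rangle$ has $K\cap X=A$ and $K+Y=Z+Y$. Hence $P(X',Z)=f(K)\in\{0,1\}$. As $P^2-P$ has degree at most $2d$, Lemma \ref{interpolation} shows that $P$ is Boolean.

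Finally, for $K\supseteq X$, every monomial $[A,B]$ inside $[K,K]$ lies inside $[X,X]$ and has $A\subseteq K$ automatically. By Lemma \ref{local} at most $L$ monomials lie inside $[X,X]$, and we let $W$ be the intersection of their subspaces $B$.
\end{proof}

As in Ihringer's treatment of degree one \cite{Ihr}, we use the theorem of Graham, Leeb and Rothschild \cite{GLR}: for all $q,r,s,N$, every $s$-coloring of the $r$-spaces of an $\F_q$-vector space of sufficiently large dimension is constant on the $r$-spaces of some $N$-space.

\begin{lem}\label{ramsey}
Let $k=2d<u$. If $\dim V$ is large enough in terms of $q,d,u$, then the restriction of $f$ to every $u$-space $U$ is extendable.
\end{lem}

\begin{proof}
Fix a complement of $U$ with an ordered system of coordinates, and let $\pi$ be the projection to $U$. Call one of these coordinates a \emph{pivot} of a subspace $K$ if, as a functional on $K$, it is not a combination of the earlier ones. There are $r=\dim K-\dim(K\cap U)$ pivots. Deleting the non-pivot coordinates maps $K$ isomorphically to a subspace $\tau(K)\subseteq U\oplus\F_q^r$, which we call its \emph{type}. For an $r$-space $E$ in the complement, let $\iota_E:\F_q^r\to E$ be the inverse of the projection to the pivots of $E$. If $E$ is the projection of $K$ to the complement, then $K=(\id\oplus\iota_E)\tau(K)$.

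Color $E$ by the function $\tau\mapsto f((\id\oplus\iota_E)\tau)$ on the $k$-spaces of $U\oplus\F_q^r$. Applying \cite{GLR} for $r=1,\dots,k$ in turn, we find $Y$ of dimension $dL+u+2k$ in the complement such that $f(K)$ depends only on $\tau(K)$ for $K\subseteq U\oplus Y$. We use the pivots of $Y$ as its coordinates, which does not change any types. Split them, in order, as
\[
Y=Y_1\oplus Y_2\oplus Y_3,\qquad\dim Y_1=dL+k,\quad\dim Y_2=u,\quad\dim Y_3=k .
\]

We claim that for each $X\subseteq U$, the value $f(K)$ depends only on $\pi(K)$ among the $k$-spaces $K\subseteq U\oplus Y$ with $K\cap U=X$. Given the claim, Lemma \ref{invariant} shows that $f$ is extendable on $U\oplus Y$, and hence on $U$. We prove the claim by induction on $\dim X$. Choose a linear map $\psi:U\to Y_2$ with kernel $X$, and set
\[
V'=(\id+\psi)U\oplus Y_1\oplus Y_3,\qquad\text{so that }V'\cap U=X .
\]

For $K\subseteq V'$, the value $f(K)$ depends only on $K\cap X$ and $K+Y_3$. If $K\cap X\ne X$, this is the induction hypothesis. If $K\supseteq X$, let $\bar K$ be the projection of $K$ along $Y_3$. The common kernel on $K$ of the coordinates of $Y_1\oplus Y_2$ is $X\oplus(K\cap Y_3)$. So the pivots of $K$ are those of $\bar K$ followed by those of $K\cap Y_3$, and $\tau(K)=\tau(\bar K)\oplus\F_q^{k-\dim\bar K}$ is determined by $K+Y_3$. We may therefore apply Lemma \ref{invariant} to $V'$, $X$ and $Y_3$. The resulting subspace $W\subseteq V'$ has $\dim(W\cap Y_1)\ge k$.

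Now take any $k$-space $K\subseteq U\oplus Y$ with $K\cap U=X$. Choose $E\subseteq W\cap Y_1$ of dimension $r=k-\dim X$, and let
\[
K'=\{v+\iota_E(y)+\psi(v):\ (v,y)\in\tau(K)\}.
\]
Then $X\subseteq K'\subseteq V'$, so $K'$ has exactly $r$ pivots. These must be the pivots of $E$, because $Y_1$ precedes $Y_2$. Thus $\tau(K')=\tau(K)$ and $f(K')=f(K)$. But $K'+W=(\id+\psi)\pi(K)+W$ depends only on $\pi(K)$, which proves the claim.
\end{proof}

\begin{lem}\label{gluing}
There is $n_1=n_1(q,d)$ with the following property. Let $k\ge d$ and $\max(n_1,k+d+1)\le u\le\dim V$. If the restriction of $f$ to every $u$-space is extendable, then $f$ is extendable.
\end{lem}

\begin{proof}
Let $P_U$ extend the restriction of $f$ to the $u$-space $U$. Suppose $\dim(U\cap U')=u-1$. Then $P_U$ and $P_{U'}$ restrict to Boolean flag polynomials on $U\cap U'$ that represent the same function. If $n_1$ is large, these restrictions coincide, by Proposition \ref{count} and Lemma \ref{sparse}.

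Any two $u$-spaces containing a given $Z$ are joined by a chain of such steps through $u$-spaces containing $Z$. Hence $P_U(X,Z)$ does not depend on the choice of $U\supseteq Z$. By Lemma \ref{interpolation}, some $P$ of degree at most $d$ takes these values whenever $\dim Z\le d$. By the uniqueness in that lemma, $P$ restricts to $P_U$ on every $U$. So $P$ represents $f$, and $P^2-P$ vanishes whenever $\dim Z\le2d$. A final application of Lemma \ref{interpolation} shows that $P$ is Boolean.
\end{proof}

\begin{proof}[Proof of Theorem \ref{extension}]
Lemmas \ref{ramsey} and \ref{gluing} give $n_2\ge n_1$ such that the theorem holds when $k=2d$ and $n\ge n_2$. By duality it also holds when $k=n-2d$ and $n\ge n_2$. Now let $n\ge n_0:=2n_2$, and assume by duality that $n/2\le k\le n-2d$. Then $u:=k+2d\ge n_2$, so the restriction of $f$ to every $u$-space is extendable. By Lemma \ref{gluing}, so is $f$.
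\end{proof}

\end{document}
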